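\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\gk}{\kappa}
\newcommand{\gl}{\lambda}
\newcommand{\gs}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vn}{\boldsymbol{n}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\T}{^{\intercal}}
\newcommand{\norm}[1]{\lVert#1\rVert}
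\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Av}{Av}
\allowdisplaybreaks

\begin{document}

\title[Sharp thresholds in the Potts spin glass]{Sharp thresholds for free-energy fluctuations\\ in the Potts spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the range of temperatures in which the central limit theorems of Dey and Kang for the $\gk$-color Potts spin glass hold. The disorder is centered, with unit variance and a finite fourth moment, and need not be symmetric. For near-balanced color profiles the theorem holds if and only if $\beta<\beta_c(\gk)$, where $\beta_c(\gk)$ is given by a one-dimensional variational formula. For the unconstrained model, the limit theorems for the free energy, magnetizations and overlap hold up to a threshold $\beta_*(\gk)$ that cannot be improved. Both thresholds equal $1$ for $\gk\le4$. For every $\gk\ge5$, color symmetry breaks immediately above $\beta_*(\gk)$. Finally, for $\gk\ge5$ and Gaussian disorder, the balanced free energy still has Gaussian fluctuations of order one at $\beta_c(\gk)$. The variance is given by the subcritical formula, but the mean jumps.
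\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model and motivation}
In the mean-field Potts spin glass of Elderfield and Sherrington~\cite{ES83}, each of $N$ sites carries one of $\gk\ge2$ colors, and sites of equal color interact through random couplings. Two colors give the Sherrington--Kirkpatrick (SK) model, whose log-partition function has Gaussian fluctuations of order one in the whole high-temperature phase~\cite{ALR87}. Dey and Kang~\cite{DK26} recently proved such a theorem for every $\gk$, in the range where annealed first and second moments control the model. For $\gk\ge3$ these moments break down before the theorem does. The purpose of this article is to find the exact range.

We keep the normalization of~\cite{DK26}. Let $d:=\gk-1$, let $u$ be the uniform law on $[\gk]$, and put $\phi(x):=\sqrt\gk\,(e_x-u)$. These vectors span the zero-sum subspace of $\dR^\gk$, which we identify isometrically with $\dR^d$. For $\gs\in\Sigma_N:=[\gk]^N$ set
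\[
H_N(\gs):=\frac\beta{\sqrt N}\sum_{i<j}J_{ij}A_{ij}(\gs),\qquad
A_{ij}(\gs):=\phi(\gs_i)\T\phi(\gs_j)=\gk\ind\{\gs_i=\gs_j\}-1 .
\]
The $J_{ij}$ are independent copies of a variable $J$ with $\E J=0$, $\E J^2=1$ and $\E J^4<\infty$. Its third and fourth cumulants are $\mu_3:=\E J^3$ and $\mu_4:=\E J^4-3$.

A \emph{profile} $\vn$ is a vector of color counts, and $\Sigma_N^{(\vn)}$ is the set of configurations with these counts. The partition functions $Z_N$ and $Z_N^{(\vn)}$ are the sums of $e^{H_N}$ over $\Sigma_N$ and $\Sigma_N^{(\vn)}$. The magnetization and the overlap matrices are
\[
m(\gs):=\frac1{\sqrt N}\sum_i\phi(\gs_i),\qquad
R(\gs,\tau):=\frac1N\sum_i\phi(\gs_i)\phi(\tau_i)\T,\qquad \sR:=\sqrt N R .
\]
Write $m_{\vn}$ for the value of $m$ on $\Sigma_N^{(\vn)}$. A sequence of profiles $\vn=\vn_N$, or of configurations with these profiles, is \emph{near-balanced} if $\sup_N\norm{m_{\vn}}<\infty$.

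\subsection{Main results}
Let $\alpha:=(\gk-2)\beta^2/2$. The centered free energies are
\[
T_N^{(\vn)}:=\ln\frac{Z_N^{(\vn)}}{|\Sigma_N^{(\vn)}|}-a_N-\frac\alpha2\big(\norm{m_{\vn}}^2-d\big),
\qquad T_N:=\ln\frac{Z_N}{\gk^N}-a_N,
\]
where
\[
a_N:=\frac{\beta^2d}4(N-1)+\frac{\mu_3\beta^3d(\gk-2)}{12}\sqrt N .
\]
With $\varphi(x):=-\frac12(x+\ln(1-x))$ on $[0,1)$, define for $\beta<1$
\[
v:=d^2\varphi(\beta^2)+\frac{\mu_4\beta^4d^2}8,\qquad
\fm:=-\frac{d^2}2\varphi(\beta^2)+\frac{\mu_4\beta^4d(\gk^2-6\gk+6)}{48}.
\]
The threshold of the balanced model is
\begin{equation}\label{eq:betac}
\beta_c(\gk)^2:=\inf_{s>0}\frac{ds^2}{4\psi(s)},\qquad
\psi(s):=\E\ln\Big(\frac1\gk\sum_{x=1}^\gk e^{\sqrt s\,z\T\phi(x)+s\phi(1)\T\phi(x)-sd/2}\Big),
\end{equation}
where $z$ is a standard Gaussian vector in $\dR^d$.

\begin{thm}[Near-balanced free energy]\label{thm:bal}
Let $\vn$ be near-balanced.
\begin{enumerate}
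\item If $0<\beta<\beta_c(\gk)$, then $T_N^{(\vn)}\Longrightarrow\N(\fm,v)$.
\item If $\beta>\beta_c(\gk)$, then $\pr(T_N^{(\vn)}\le-cN)\to1$ for some $c>0$.
\item Let $\beta=\beta_c(\gk)$. If $\gk\le4$, then $T_N^{(\vn)}\to-\infty$ in probability. If $\gk\ge5$, then $\fm$ and $v$ are finite, but the convergence in \textup{(i)} fails.
\end{enumerate}
\end{thm}

For Gaussian couplings, the failure at the critical point is only a deterministic shift.

\begin{thm}[Critical fluctuations]\label{thm:crit}
Let $\gk\ge5$ and $\beta=\beta_c(\gk)$, let $J$ be Gaussian, and let $\vn$ be near-balanced. There are $c>0$ and deterministic $\theta_N\in[c,1-c]$ such that
$T_N^{(\vn)}-\ln\theta_N\Longrightarrow\N(\fm,v)$.
\end{thm}

The limit law of the unconstrained model involves $\varphi(\alpha)$ as well as $\varphi(\beta^2)$. It is therefore defined only for
\[
\beta<\beta_0(\gk):=\min\big\{1,\sqrt{2/(\gk-2)}\big\}.
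\]
For Gaussian disorder the limit
\[
\Delta(\beta):=\lim_{N\to\infty}\frac1N\E\ln Z_N-\ln\gk-\frac{\beta^2d}4
\]
exists for every $\beta$, by Panchenko~\cite{Pan18}. (His Hamiltonian at inverse temperature $\gk\beta/\sqrt2$ differs in law from $H_N$ by a centered term that does not depend on $\gs$.) We define
\[
\beta_*(\gk):=\sup\{\beta\in[0,\beta_0(\gk)):\Delta(\beta)=0\}.
\]

\begin{thm}[Unconstrained free energy]\label{thm:full}
If $0<\beta<\beta_*(\gk)$, then
\[
T_N\Longrightarrow\N\big(\fm+d\varphi(\alpha),\,v\big).
\]
If $\beta_*(\gk)<\beta\le\beta_0(\gk)$, then $T_N/N\to\Delta(\beta)>0$ in probability.
\end{thm}

Let $\langle\cdot\rangle$ be the average over two independent Gibbs replicas $\gs^1,\gs^2$, and let $\langle\cdot\rangle_{\vn,\vn'}$ be the same average conditioned on their profiles. For $\beta<1$, let $K$ be a $d\times d$ matrix of independent $\N(0,(1-\beta^2)^{-1})$ variables.

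\begin{thm}[Magnetizations and overlap]\label{thm:joint}
Let $f$ and $F$ be bounded and continuous.
\begin{enumerate}
\item If $0<\beta<\beta_c(\gk)$ and $\vn,\vn'$ are near-balanced, then $\langle f(\sR(\gs^1,\gs^2))\rangle_{\vn,\vn'}\to\E f(K)$ in probability.
\item If $0<\beta<\beta_*(\gk)$, then
$\langle F(m(\gs^1),m(\gs^2),\sR(\gs^1,\gs^2))\rangle\to\E F(\zeta,\zeta',K)$
in probability, where $\zeta,\zeta'\sim\N(0,I/(1-\alpha))$ and $\zeta,\zeta',K$ are independent.
\end{enumerate}
\end{thm}

For symmetric $J$ and $\gk\ge3$, Dey and Kang proved Theorem~\ref{thm:bal}(i) when $\beta^2<\alpha_c$, and the limit theorems for the unconstrained model when $\beta<\beta_{\max}$, where
\[
\alpha_c:=\frac{2(\gk-1)\ln(\gk-1)}{\gk(\gk-2)}<1,\qquad \beta_{\max}:=\sqrt{\alpha_c}\,\beta_0 .
\]
The new ranges are strictly larger for every $\gk\ge3$.

\begin{prop}[The thresholds]\label{prop:thresholds}\leavevmode
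\begin{enumerate}
\item For $\gk\le4$ we have $\beta_c=\beta_*=1$.
\item For $\gk\ge5$ we have $\beta_{\max}<\beta_*<\beta_0<\sqrt{\alpha_c}<\beta_c<1$.
\item As $\gk\to\infty$, $\beta_c^2\sim4\ln\gk/\gk\sim2\alpha_c$. For large $\gk$, $\frac14\le\gk\beta_*/\ln\gk\le4$. In particular $\beta_*/\beta_{\max}\to\infty$.
\end{enumerate}
\end{prop}

\begin{rem}[Color symmetry]
By Jensen's inequality, the limiting balanced free energy is at most $\ln\gk+\beta^2d/4$. Hence, for every $\gk\ge5$, the unconstrained free energy is strictly larger than the balanced one on the nonempty interval $(\beta_*,\beta_0]$. This is color symmetry breaking in the sense of Mourrat~\cite{Mou24}, who proved that it occurs for $\gk\ge58$.
\end{rem}

\begin{rem}[What is not proved]
We do not treat the unconstrained model at $\beta=\beta_*$. We expect $\theta_N\to1/2$ in Theorem~\ref{thm:crit}, as in the random energy model~\cite{BKL02}, but we do not prove that $\theta_N$ converges. For $\gk=3,4$ we do not find the order of the fluctuations at $\beta=1$; for $\gk=2$ see~\cite{DH26}.
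\end{rem}

\subsection{Ideas behind the proofs}
\leavevmode
\step{Step 1: large overlaps under the tilted law.} Beyond $\alpha_c$, the second moment is dominated by pairs with overlap of order one. We tilt the disorder by the Boltzmann weight of one configuration and bound the \emph{quenched} weight of all configurations correlated with it. A Gaussian comparison reduces this to a single-site channel with a matrix signal-to-noise ratio. Color symmetry shows that scalar matrices are extremal, which leads to~\eqref{eq:betac}. The same comparison, applied to fractional moments, shows that $\beta_c$ is sharp.

\step{Step 2: a truncated second moment.} We discard the configurations around which the correlated weight is large. Only small overlaps then remain, and they require just $\beta<1$. Below $\beta_c$ the discarded part has negligible mean, and loop statistics identify the limit. At $\beta_c$, for $\gk\ge5$, the discarded part is still small in probability, but it carries a fraction $1-\theta_N$ of the mean.

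\step{Step 3: unbalanced profiles.} It remains to show that the uniform color law is the only maximizer of the quenched free energy. For $\gk\le4$ an explicit bound suffices. For $\gk\ge5$ we add spins one at a time while the coupling strength is held fixed. If $\pi$ is the Gibbs marginal of the new spin, the excess free energy grows on average by
\[
D(u\|\pi)-\tfrac12\beta^2\gk\norm{\pi-u}^2 .
\]
This is positive for $\pi\ne u$ and $\beta<\beta_0$. So $\beta^2\Delta(\beta)$ is nondecreasing, and an unbalanced maximizer forces it to become positive at once.

\subsection{Related work}
The Parisi formula for the model is due to Panchenko~\cite{Pan18}, and Bates and Sohn~\cite{BS24} simplified it in the balanced case. Kim~\cite{Kim26} proved $\Delta(\beta)=0$ for $\beta<\beta_{\max}$. The special role of $\gk=4$, for both the glass transition and ferromagnetic ordering, was predicted in~\cite{ES83,GKS85}.

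The tilted disorder is a finite-rank spiked Wigner model. Lelarge and Miolane~\cite{LM19} expressed its mutual information as a variational problem over matrices. Formula~\eqref{eq:betac} is what the color-symmetric ansatz of~\cite{LKZ15} predicts, and Lemma~\ref{lem:matrix} justifies that ansatz; see~\cite{BKR24} for a related reduction for product priors. For rank one and Gaussian noise, El Alaoui, Krzakala and Jordan~\cite{EKJ20} obtained the likelihood ratio fluctuations up to the information-theoretic threshold. Choo, Han and Lee~\cite{CHL26} treated non-Gaussian noise under a second-moment condition. Proposition~\ref{prop:FP} is a matrix version, uniform in the overlap, of the bound on the Franz--Parisi potential used in~\cite{EK18,EKJ20}. The scalar inequality behind $\beta_c=1$ is due to Sly~\cite{Sly11} for $\gk=3$ and to Mossel, Sly and Sohn~\cite{MSS22} for $\gk=4$. We give a short analytic proof that covers both cases.

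Truncating a second moment by overlaps and then conditioning on cycles is a known strategy for sparse random structures~\cite{CEJKK18,MSS24}. A truncated second moment also gives the lognormal limit for spherical models in~\cite{HMP24}. Our cumulant expansions, $L^2$ approximation by loop statistics and summation over bounded magnetizations follow~\cite{DK26}; see also~\cite{Ban20}. Section~\ref{sec:crit} uses Chatterjee's approach to disorder chaos~\cite{Cha14} and quadratic replica coupling~\cite{GT02}. Step 3 is a cavity computation in the spirit of~\cite{ASS03}, and the three-replica argument in Section~\ref{sec:joint} goes back to~\cite{CN95}.

\subsection{Notation}
We write $\gl:=\beta^2$, $\gl_c:=\beta_c^2$ and $\gl_0:=\beta_0^2$. Norms and inner products are Euclidean or Frobenius, and $D(\cdot\|\cdot)$ is relative entropy. For a law $p$ on $[\gk]$, let $M_p:=\sum_xp_x\phi(x)=\sqrt\gk(p-u)$. Uniform averages over a color, over $\Sigma_N$ and over $\Sigma_N^{(\vn)}$ are $\E_x$, $\E_\gs$ and $\E_\gs^{(\vn)}$. We put $P_{\vn}:=\gk^{-N}|\Sigma_N^{(\vn)}|$. The letter $e$ denotes an edge $\{i,j\}$, and $g=(g_e)$ is a standard Gaussian array. The vectors $z,z_1,z_2,\dots$ are independent standard Gaussians in $\dR^d$. Positive constants $c,C$ do not depend on $N$, and estimates are for large $N$.

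\subsection{Organization}
Section~\ref{sec:prelim} collects moment estimates. Section~\ref{sec:bal} proves Theorem~\ref{thm:bal} away from $\beta_c$, and Section~\ref{sec:crit} treats the critical point. Theorems~\ref{thm:full} and~\ref{thm:joint} are proved in Sections~\ref{sec:full} and~\ref{sec:joint}. Appendix~\ref{sec:app} contains the single-site Lemmas~\ref{lem:matrix}--\ref{lem:reverse}, which use nothing else in the article, and the proof of Proposition~\ref{prop:thresholds}.

\section{Uniform configurations and disorder moments}\label{sec:prelim}

\subsection{Joint types}
We have $\E_x\phi(x)=0$ and $\E_x\phi(x)\phi(x)\T=I$. Direct expansion gives
\begin{equation}\label{eq:edge}
\sum_eA_e(\gs)=\frac N2\big(\norm{m(\gs)}^2-d\big),\quad
\sum_eA_e(\gs)A_e(\tau)=\frac N2\big(\norm{\sR(\gs,\tau)}^2-d^2\big),
\end{equation}
and $A_e^2=(\gk-2)A_e+d$. For $k\le3$ configurations $\gs^1,\dots,\gs^k$, let $q$ be the empirical law of $(\gs_i^1,\dots,\gs_i^k)_{i\le N}$ on $[\gk]^k$. Set
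\[
\chi:=N\gk^k\norm{q-u^{\otimes k}}^2\le\gk^kN,\qquad \sR_{ab}:=\sR(\gs^a,\gs^b).
\]
If $k=1$, then $\chi=\norm m^2$. In general $\sum_{a<b}\norm{\sR_{ab}}^2\le\chi$, by Bessel's inequality in $L^2(u^{\otimes k})$.

\begin{lem}[Local exponential moments]\label{lem:types}
Let $\gs^1,\dots,\gs^k$ be independent, and either all uniform on $\Sigma_N$ or all uniform on near-balanced profile classes. For $0<s<1$ there are $\delta,c>0$, depending only on $s$ and $\gk$, such that
\[
\E\big(e^{s\chi/2}\ind\{\chi\le\delta N\}\big)\le C,\qquad\pr(\chi>\delta N)\le Ce^{-cN}.
\]
\end{lem}

\begin{proof}
Without constraints, a type $q$ has probability at most $e^{-ND(q\|u^{\otimes k})}$. Fix $s'\in(s,1)$ and a small $\delta$. On $\{\chi\le\delta N\}$, Stirling's formula supplies an extra factor $CN^{-(\gk^k-1)/2}$, and Taylor's formula gives $ND(q\|u^{\otimes k})\ge s'\chi/2$. A near-balanced profile has $P_{\vn}\ge C^{-1}N^{-d/2}$.

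Let $r:=\gk^k-1$ in the free case and $r:=\gk^k-1-kd$ in the constrained case. A type is determined by $r$ of its entries. So the first expectation is at most
\[
CN^{-r/2}\Big(\sum_{j\in\mathbb Z}e^{-(s'-s)(j-N\gk^{-k})^2/(2N)}\Big)^r\le C .
\]
The second bound follows from Pinsker's inequality, as there are polynomially many types.
\end{proof}

\begin{lem}[{\cite[Lemma 2.3]{DK26}}]\label{lem:clt}
For three independent configurations, uniform on near-balanced profile classes, $(\sR_{12},\sR_{13},\sR_{23})$ converges in law to three independent standard Gaussian $d\times d$ matrices.
\end{lem}

\subsection{Truncation and restricted moments}
Let $\tilde J_e:=J_e\ind\{|J_e|\le\sqrt N\}$. Since $N^2\pr(|J|>\sqrt N)\to0$, the arrays $J$ and $\tilde J$ coincide with probability $1-o(1)$. From now on $H_N$ is built from $\tilde J$. If $J$ is Gaussian we take $\tilde J:=J$ instead, and the one-edge estimates~\eqref{eq:cumulant} and~\eqref{eq:tilted} below are then immediate.

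Dominated convergence gives $\E\tilde J^r=\E J^r+o(N^{(r-4)/2})$ for $1\le r\le4$, and $\E|\tilde J|^5=o(\sqrt N)$. Hence, uniformly in $|t|\le C/\sqrt N$,
\begin{equation}\label{eq:cumulant}
\ln\E e^{t\tilde J}=\frac{t^2}2+\frac{\mu_3t^3}6+\frac{\mu_4t^4}{24}+o(N^{-2}).
\end{equation}
Define
\[
c_N(\gs):=\ln\E e^{H_N(\gs)},\qquad e_N(\gs):=e^{H_N(\gs)-c_N(\gs)},\qquad\cZ_N^{(\vn)}:=\E_\gs^{(\vn)}e_N(\gs).
\]
The function $c_N$ takes a single value $c_N(\vn)$ on $\Sigma_N^{(\vn)}$, and $\E\cZ_N^{(\vn)}=1$.

\begin{lem}[Mixed moments]\label{lem:kernel}
Fix $\beta>0$ and let $c_4:=\mu_4\gl^2d(\gk^2-3\gk+3)/48$. Uniformly over configurations, for $k\in\{2,3\}$,
\begin{align}
c_N(\gs)&=a_N+\frac\alpha2\big(\norm{m(\gs)}^2-d\big)+c_4+o(1)+O\big(N^{-1/2}\norm{m(\gs)}^2\big),\label{eq:cN}\\
\ln\E\prod_{a\le k}e_N(\gs^a)&=\sum_{a<b}\Big(\frac\gl2\big(\norm{\sR_{ab}}^2-d^2\big)+\frac{\mu_4\gl^2d^2}8\Big)+o(1)+O(N^{-1/2}\chi).\label{eq:kernel}
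\end{align}
\end{lem}

\begin{proof}
Put $B_e:=\sum_{a\le k}A_e(\gs^a)$, allowing $k=1$, and sum~\eqref{eq:cumulant} over the edges with $t=\beta B_e/\sqrt N$. The quadratic term is evaluated by~\eqref{eq:edge}.

For $r=3,4$, write $B_{ij}^r=h_r(x_i,x_j)$ with $x_i:=(\gs_i^a)_{a\le k}$. By color symmetry, all rows of the symmetric kernel $h_r$ have the same average $\bar h_r$. The terms linear in $q-u^{\otimes k}$ therefore vanish, and
\[
\sum_eB_e^r=\frac{N^2}2\sum_{x,y}q_xq_yh_r(x,y)+O(N)=\frac{N^2}2\bar h_r+O(N+N\chi).
\]
Under uniform colors the $A_e(\gs^a)$ are independent, with first four moments $0$, $d$, $d(\gk-2)$ and $d(\gk^2-3\gk+3)$. Thus $\bar h_3=kd(\gk-2)$ and $\bar h_4=kd(\gk^2-3\gk+3)+6\binom k2d^2$. The case $k=1$ is~\eqref{eq:cN}. Subtracting it for each $\gs^a$ gives~\eqref{eq:kernel}, since $\norm{m(\gs^a)}^2\le\chi$.
\end{proof}

For near-balanced $\vn$ it follows that
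\begin{equation}\label{eq:TZ}
T_N^{(\vn)}=\ln\cZ_N^{(\vn)}+c_4+o(1),\qquad\text{and}\qquad c_4-v/2=\fm\ \text{ if }\beta<1 .
\end{equation}
For $\beta<1$, let $W$ be the lognormal variable with $\ln W\sim\N(-v/2,v)$. Then $\E W^k=e^{\binom k2v}$.

Given $\eps\in(0,1)$, write $\gs\perp\tau$ if $\norm{R(\gs,\tau)}\le\eps$. For near-balanced profiles $\vn_1,\dots,\vn_k$, set
\[
\cN_k(f):=\E_{\gs^1}^{(\vn_1)}\cdots\E_{\gs^k}^{(\vn_k)}\Big(f\big((\sR_{ab})_{a<b}\big)\prod_ae_N(\gs^a)\prod_{a<b}\ind\{\gs^a\perp\gs^b\}\Big).
\]

\begin{lem}[Moments restricted to small overlaps]\label{lem:near}
Let $\beta<1$ and $k\in\{2,3\}$, and let $\eps$ be sufficiently small. The functions
$\E\big(\prod_ae_N(\gs^a)\big)\prod_{a<b}\ind\{\gs^a\perp\gs^b\}$
of the configurations are uniformly integrable. For bounded continuous $f$,
\[
\E\cN_k(f)\to e^{\binom k2v}\,\E f\big((K_{ab})_{a<b}\big),
\]
where the $K_{ab}$ are independent copies of $K$.
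\end{lem}

\begin{proof}
Fix $\gl<s'<s<1$ and take $\delta,c$ from Lemma~\ref{lem:types}. By~\eqref{eq:kernel}, the function is at most $Ce^{s'\chi/2}$. So its restriction to $\{\chi\le\delta N\}$ is bounded in $L^{s/s'}$. The function is also at most $\exp(\frac32\eps^2N+C\sqrt N)$, so the rest tends to zero in $L^1$ once $\frac32\eps^2<c$.

Since $\chi$ is tight, the errors in~\eqref{eq:kernel} vanish in probability. Now use Lemma~\ref{lem:clt} and the identity $\E\big(e^{\gl(\norm{K_0}^2-d^2)/2}f(K_0)\big)=e^{d^2\varphi(\gl)}\E f(K)$ for a standard Gaussian matrix $K_0$.
\end{proof}

\subsection{Tilted disorder and universality}
Let $\pr^\gs$ be the law with density $e_N(\gs)$, and $\E^\gs$ its expectation. Under $\pr^\gs$ the edges are independent, and the edge $e$ is exponentially tilted with parameter $t_e=\beta A_e(\gs)/\sqrt N$. For any tilt $|t|\le C/\sqrt N$, the expansion leading to~\eqref{eq:cumulant} gives the tilted moments
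\begin{equation}\label{eq:tilted}
\E_t\tilde J=t+O(N^{-1}),\quad
\E_t\tilde J^2=1+\mu_3t+\frac{\E J^4-1}2t^2+o(N^{-1}),\quad
\E_t\tilde J^4=\E J^4+o(1).
\end{equation}
The fourth powers remain uniformly integrable under these tilts, because $t\tilde J$ is bounded (or the tilt is a bounded Gaussian shift). For $\ell\ge3$ define
\begin{align*}
G_{N,\ell}&:=\frac{d\gl}{2N}\sum_e(\tilde J_e^2-1)+d\sum_{r=3}^\ell\frac{\beta^r}{N^{r/2}}\sum_{|\gamma|=r}\prod_{e\in\gamma}\tilde J_e,&
v_\ell&:=\frac{d^2\gl^2(\E J^4-1)}8+d^2\sum_{r=3}^\ell\frac{\gl^r}{2r},
\end{align*}
where $\gamma$ runs over simple cycles. As $\ell\to\infty$, $v_\ell\uparrow v$ if $\beta<1$, and $v_\ell\uparrow\infty$ if $\beta=1$. The next lemma is~\cite[Proposition 3.9]{DK26} without the symmetry assumption.

\begin{lem}[Loop statistics]\label{lem:loops}
Let $\beta>0$ and let $\gs$ be near-balanced. Then $G_{N,\ell}\Longrightarrow\N(0,v_\ell)$ under $\pr$, and $G_{N,\ell}\Longrightarrow\N(v_\ell,v_\ell)$ under $\pr^\gs$. For Gaussian disorder,
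$G_{N,\ell}(g+\beta N^{-1/2}A(\gs))-G_{N,\ell}(g)\to v_\ell$ in probability.
\end{lem}

\begin{proof}
We use~\cite[Proposition 3.3]{DK26}, which states the following. Let $(x_e)$ be independent and centered, with uniformly integrable fourth powers. Suppose that $\max_e|\E x_e^2-1|\to0$ and $N^{-2}\sum_e\var(x_e^2)\to w$. Then $N^{-1}\sum_e(x_e^2-\E x_e^2)$ and $N^{-r/2}\sum_{|\gamma|=r}\prod_{e\in\gamma}x_e$, $3\le r\le\ell$, converge jointly to independent centered Gaussians with variances $w$ and $1/(2r)$.

Under either law write $\tilde J_e=x_e+b_e$, where $b_e=O(N^{-1/2})$ is the mean. By~\eqref{eq:tilted}, the result applies with $w=(\E J^4-1)/2$. The part of $G_{N,\ell}$ built from the $x_e$ alone, once centered, thus converges to $\N(0,v_\ell)$.

The mixed terms have variance $O(1/N)$. This is clear for $N^{-1}\sum_eb_ex_e$. In a loop sum, consider the monomials in $x$ with $j$ edges, $0<j<r$, that form $i\ge1$ disjoint paths. There are $O(N^{j+i})$ of them, they are orthogonal, and each has coefficient $O(N^{-r/2}N^{-(r-j)/2}N^{r-j-i})=O(N^{-j/2-i})$. Their total variance is $O(N^{-i})$.

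It remains to compute the means. They vanish in the limit under $\pr$. Under $\pr^\gs$,~\eqref{eq:edge} gives $N^{-1}\sum_et_e\to0$ and $N^{-1}\sum_et_e^2\to\gl d/2$. So the mean of $N^{-1}\sum_e(\tilde J_e^2-1)$ tends to $(\E J^4-1)\gl d/4$. The normalized loop sum of length $r$ has mean
\[
\frac{\beta^r}{2r}\tr\big(R(\gs,\gs)^r\big)+o(1)\to\frac{d\beta^r}{2r}.
\]
With the weights in $G_{N,\ell}$, these limits add up to $v_\ell$.
\end{proof}

We also need the standard Lindeberg estimate; compare~\cite{CH06}.

\begin{lem}[Universality]\label{lem:univ}
Let $f(x):=\ln\sum_\tau w(\tau)\exp\big(\beta N^{-1/2}\sum_ex_eA_e(\tau)\big)$, where the weights $w\ge0$ are deterministic and not all zero. Let the $x_e$ be independent, with $\E x_e=t_e+O(N^{-1})$, $\var x_e=1+O(N^{-1/2})$ and $\E|x_e-\E x_e|^3=O(1)$. Then, uniformly in $w$ and $t=(t_e)$,
\[
|\E f(x)-\E f(t+g)|\le C\sqrt N,\qquad\var f(x)\le CN .
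\]
\end{lem}

\begin{proof}
We have $|\partial_e^jf|\le CN^{-j/2}$ for $j\le3$. By Taylor's formula, replacing one $x_e$ by $t_e+g_e$ changes the expectation by $O(N^{-3/2})$. The variance bound follows from the Efron--Stein inequality.
\end{proof}

\section{Balanced free energy on both sides of the threshold}\label{sec:bal}

\subsection{Gaussian comparison}
For a centered Gaussian variable $X$, let $\cE(X):=e^{X-\var(X)/2}$. The following lemma is a form of Kahane's inequality~\cite{Kah85}. In our applications it yields bounds of Guerra's type~\cite{Gue03}.

\begin{lem}\label{lem:kahane}
Let $(X_a)$ and $(Y_a)$ be finite centered Gaussian families with $\E Y_aY_b\le\E X_aX_b+\Gamma$ for all $a,b$. For weights $w_a\ge0$, not all zero, put $Z_X:=\sum_aw_a\cE(X_a)$ and $Z_Y:=\sum_aw_a\cE(Y_a)$. Then
\begin{enumerate}
\item $\E\ln Z_X\le\E\ln Z_Y+\Gamma/2$;
\item $\E Z_X^r\le e^{r(1-r)\Gamma/2}\,\E Z_Y^r$ for $0<r<1$;
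\item $\E(Z_X\ln Z_X)\ge\E(Z_Y\ln Z_Y)-\Gamma/2$ if $\sum_aw_a=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Take the two families independent. Let $E_a:=w_a\cE(\sqrt tX_a+\sqrt{1-t}Y_a)$ and $Z_t:=\sum_aE_a$. For $f(x)=\ln x$ or $f(x)=x^r$, Gaussian integration by parts gives
\[
\frac{d}{dt}\E f(Z_t)=\frac12\sum_{a,b}(\E X_aX_b-\E Y_aY_b)\,\E\big(f''(Z_t)E_aE_b\big)\le-\frac\Gamma2\E\big(Z_t^2f''(Z_t)\big).
\]
Integration proves (i) and (ii). If $\sum_aw_a=1$, both sides of (ii) equal one at $r=1$. Comparing their derivatives there gives (iii).
\end{proof}

Let $H^g$ be the Hamiltonian with couplings $g$. By~\eqref{eq:edge}, its covariance is $\frac\gl2(N\norm{R(\tau,\tau')}^2-d^2)$. For a positive semidefinite matrix $S$, the field $Y_S(\tau):=\sum_iz_i\T S^{1/2}\phi(\tau_i)$ has covariance $N\langle S,R(\tau,\tau')\rangle$. Completing the square shows that Lemma~\ref{lem:kahane} applies with
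\begin{equation}\label{eq:Gamma}
X=H^g,\qquad Y=Y_S,\qquad\Gamma=\frac{N\norm S^2}{2\gl}+\frac{\gl d^2}2 .
\end{equation}
The corresponding single-site quantities are
\begin{equation}\label{eq:Psi}
L_S(z):=\E_x\exp\Big(z\T S^{1/2}\phi(x)-\tfrac12\phi(x)\T S\phi(x)\Big),\qquad\Psi(S):=\E\big(L_S(z)\ln L_S(z)\big).
\end{equation}
For a uniform color $x$, the function $L_S$ is the density of $S^{1/2}\phi(x)+z$ with respect to the law of $z$, and $\Psi(S)$ is the relative entropy of these two laws. We have $\Psi(sI)=\psi(s)$.

In the next proposition the matrix $S$ depends on the configuration. This gives an error of order $\sqrt N$ without a logarithm, which matters at the critical point.

\begin{prop}[Quenched cost of an overlap]\label{prop:FP}
Let $\gs$ be near-balanced, let $\gl\le\gl_c$, and put $\eta_0:=\frac\gl4(1-\gl/\gl_c)$. Then
\[
\E\ln\E_\tau\Big(\cE(H^g(\tau))\,e^{(\gl/2+\eta_0)N\norm{R(\gs,\tau)}^2}\Big)\le C\sqrt N .
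\]
\end{prop}

\begin{proof}
\textbf{Step 1 (comparison).} Set $B_\tau:=\gl R(\gs,\tau)$ and $T_\tau:=(B_\tau\T B_\tau)^{1/4}$. Let $\Xi$ be an independent standard Gaussian $d\times d$ matrix, and define
\[
Y(\tau):=\sum_iz_i\T T_\tau\phi(\tau_i),\qquad
\xi(\tau):=\sqrt{\frac N{2\gl}}\,\langle T_\tau^2,\Xi\rangle,\qquad X:=H^g+\xi .
\]
Since $\norm{T_\tau T_{\tau'}}^2=\langle T_\tau^2,T_{\tau'}^2\rangle$,
\begin{align*}
\E Y(\tau)Y(\tau')=N\langle T_\tau T_{\tau'},R(\tau,\tau')\rangle
&\le\frac{\gl N}2\norm{R(\tau,\tau')}^2+\frac N{2\gl}\norm{T_\tau T_{\tau'}}^2\\
&=\E X(\tau)X(\tau')+\frac{\gl d^2}2 .
\end{align*}
Moreover $\var\xi(\tau)=\gl N\norm{R(\gs,\tau)}^2/2$. So the integrand in the proposition equals $\cE(X(\tau))e^{-\xi(\tau)}w(\tau)$, where
\[
w(\tau):=\exp\Big(N\langle B_\tau,R(\gs,\tau)\rangle-\frac{N\norm{B_\tau}^2}{4\gl_c}\Big).
\]
We have $\max_\tau|\xi(\tau)|\le C\sqrt N\norm\Xi$. By Lemma~\ref{lem:kahane}(i), it suffices to prove $\E\ln\E_\tau\big(w(\tau)\cE(Y(\tau))\big)\le C\sqrt N$.

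\step{Step 2 (factorization).} For $d\times d$ matrices $B,T$ let
\[
h_{B,T}(x,z):=\ln\E_y\exp\Big(\phi(x)\T B\phi(y)+z\T T\phi(y)-\tfrac12\norm{T\phi(y)}^2\Big).
\]
The pair $(B_\tau,T_\tau)$ takes at most $(N+1)^{\gk^2}$ values, all in a fixed ball. Split the average according to this value, and then drop the constraint on $\tau$ in each term. This gives
\[
\ln\E_\tau\big(w(\tau)\cE(Y(\tau))\big)\le C\ln N+\max_{(B,T)}\Big(\sum_ih_{B,T}(\gs_i,z_i)-\frac{N\norm B^2}{4\gl_c}\Big).
\]
On the ball, each partial derivative of $h_{B,T}(x,z)$ in $(B,T)$ is bounded by a polynomial in $\norm z$. By independence, the centered sum over $i$ and each of its derivatives have second moment $O(N)$. Sobolev's inequality on the ball then shows that the supremum of the centered sum has expectation $O(\sqrt N)$. Since $\gs$ is near-balanced, the mean of the sum is $N\E_x\E h_{B,T}(x,z)+O(\sqrt N)$.

\step{Step 3 (one site).} Let $T=(B\T B)^{1/4}$, and write $B=OT^2$ with $O$ orthogonal. Then $h_{B,T}(x,z)=\ln L_{T^2}(TO\T\phi(x)+z)$. As $L_{T^2}$ is a probability density, Gibbs' inequality bounds $\E_x\E h_{B,T}(x,z)$ by the relative entropy of $TO\T\phi(x)+z$ with respect to $z$. After a rotation by $O$, this entropy is $\Psi(OT^2O\T)$. By Lemma~\ref{lem:matrix} it is at most $\norm B^2/(4\gl_c)$, which finishes the proof.
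\end{proof}

\subsection{Proof of the balanced central limit theorem and its converse}

\begin{proof}[Proof of Theorem~\ref{thm:bal}\textup{(i)}]
Let $\beta<\beta_c$. Then $\beta<1$ by Lemma~\ref{lem:scalar}, and we fix $\eps$ as in Lemma~\ref{lem:near}. For near-balanced $\vn,\vn'$ and $\gs\in\Sigma_N^{(\vn)}$, define
\begin{equation}\label{eq:F}
F_\gs:=\E_\tau^{(\vn')}\big(e_N(\tau)\ind\{\gs\not\perp\tau\}\big).
\end{equation}
The law of $F_\gs$ under $\pr^\gs$ is the same for all $\gs\in\Sigma_N^{(\vn)}$, by permutation of the sites.

Shifting $g$ by $\beta N^{-1/2}A(\gs)$ adds $\frac\gl2(N\norm{R(\gs,\tau)}^2-d^2)$ to $H^g(\tau)$. Also $c_N(\tau)=\frac12\var H^g(\tau)+O(\sqrt N)$ by~\eqref{eq:cN}, and $\ln P_{\vn'}=O(\ln N)$. Hence~\eqref{eq:tilted}, Lemma~\ref{lem:univ} and Proposition~\ref{prop:FP} give
$\E^\gs\ln F_\gs\le-\eta_0\eps^2N+C\sqrt N$.
The variance of $\ln F_\gs$ is $O(N)$ and $\eta_0>0$. So, for some $c>0$,
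\begin{equation}\label{eq:far}
\pr^\gs(F_\gs>e^{-cN})\to0 .
\end{equation}

Take $\vn'=\vn$ and let $\bar\cZ:=\E_\gs^{(\vn)}\big(e_N(\gs)\ind\{F_\gs\le e^{-cN}\}\big)$. By~\eqref{eq:far}, $\E|\cZ_N^{(\vn)}-\bar\cZ|\to0$. Splitting the pairs according to whether $\gs\perp\tau$ gives
\[
\E\bar\cZ^2\le\E\cN_2(1)+e^{-cN}\to e^v .
\]
Let $f_{\ell,b}(x):=\min\{e^{x-v_\ell/2},b\}$ and $G_\ell\sim\N(0,v_\ell)$. We expand the square and apply Lemma~\ref{lem:loops}, using $\pr^\gs$ for the mixed term:
\begin{equation}\label{eq:L2}
\limsup_N\E\big(\bar\cZ-f_{\ell,b}(G_{N,\ell})\big)^2\le
\delta_{\ell,b}:=e^v-2\E f_{\ell,b}(G_\ell+v_\ell)+\E f_{\ell,b}(G_\ell)^2 .
\end{equation}
As $b\to\infty$ we have $\delta_{\ell,b}\to e^v-e^{v_\ell}$, and this vanishes as $\ell\to\infty$. In the same iterated limit $f_{\ell,b}(G_\ell)\Longrightarrow W$. Thus $\cZ_N^{(\vn)}\Longrightarrow W$, and~\eqref{eq:TZ} proves the claim.
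\end{proof}

The approximation in~\eqref{eq:L2} does not depend on the profile, and it holds along every near-balanced sequence. So if $\vn^*$ is a most balanced profile, then for $\beta<\beta_c$ and every $L>0$,
\begin{equation}\label{eq:common}
\sup_{\norm{m_{\vn}}\le L}\E\big|\cZ_N^{(\vn)}-\cZ_N^{(\vn^*)}\big|\to0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bal}\textup{(ii)}]
Choose $s$ with $\psi(s)>ds^2/(4\gl)$. Lemma~\ref{lem:kahane}(ii) and~\eqref{eq:Gamma}, with $S=sI$, give
\[
\ln\E\big(\E_\tau\cE(H^g(\tau))\big)^r\le C+N\Big(\frac{r(1-r)ds^2}{4\gl}+\ln\E L_{sI}(z)^r\Big).
\]
The bracket vanishes at $r=1$, where its derivative is $\psi(s)-ds^2/(4\gl)>0$. It is therefore negative for some $r\in(0,1)$. For Gaussian disorder, $\cZ_N^{(\vn)}\le P_{\vn}^{-1}\E_\tau\cE(H^g(\tau))$, so Jensen's inequality gives $\E\ln\cZ_N^{(\vn)}\le-cN$. Lemma~\ref{lem:univ} and~\eqref{eq:cN} extend this to general disorder, with variance $O(N)$. We conclude by~\eqref{eq:TZ}.
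\end{proof}

\section{Balanced free energy at the critical point}\label{sec:crit}

In this section $\beta=\beta_c$, the profile $\vn$ is near-balanced, and $\cZ:=\cZ_N^{(\vn)}$. All configuration averages are over $\Sigma_N^{(\vn)}$, and we omit the superscript.

\subsection{Loss of mass}

\begin{proof}[Proof of Theorem~\ref{thm:bal}\textup{(iii)} for $\gk\le4$]
Here $\beta=1$ by Lemma~\ref{lem:scalar}. For $\eta>0$,
\[
\pr(\cZ>\eta)\le\pr(G_{N,\ell}>v_\ell/2)+\eta^{-1}\pr^\gs(G_{N,\ell}\le v_\ell/2).
\]
By Lemma~\ref{lem:loops}, both terms vanish as $N\to\infty$ and then $\ell\to\infty$. Now use~\eqref{eq:TZ}.
\end{proof}

From now on let $\gk\ge5$. By Lemma~\ref{lem:scalar}, $\gl_c<1$ and the infimum in~\eqref{eq:betac} is attained at some $s>0$. Choose $\eps$ so that Lemma~\ref{lem:near} applies both at $\gl_c$ and at $(1+\gl_c)/2$. Define $F_\gs$ by~\eqref{eq:F} with $\vn'=\vn$, and let
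\[
X_\gs(g):=\frac1{\sqrt N}\ln\E_\rho\Big(\ind\{\gs\not\perp\rho\}\,\cE(H^g(\rho))\,e^{\frac\gl2(N\norm{R(\gs,\rho)}^2-d^2)}\Big).
\]
This is finite because $\gs\not\perp\gs$. For Gaussian disorder, it is $N^{-1/2}\ln F_\gs$ evaluated at the couplings $g+\beta N^{-1/2}A(\gs)$, whose law is $\pr^\gs$. Let $\langle\cdot\rangle_{\gs,g}$ be the associated Gibbs average over $\rho$. Then $\partial_eX_\gs=\beta N^{-1}\langle A_e\rangle_{\gs,g}$, so $\var X_\gs\le C$ by the Gaussian Poincar\'e inequality. By~\eqref{eq:edge} and the constraint on $\rho$,
\begin{equation}\label{eq:slope}
X_\gs\big(g+aN^{-1}A(\gs)\big)\ge X_\gs(g)+\frac{\beta a}2\Big(\eps^2-\frac{d^2}N\Big)\ge X_\gs(g)+ca\qquad(a\ge0).
\end{equation}

\begin{lem}\label{lem:mass}
We have $|\E X_\gs|\le C$. For general disorder, $\pr^\gs(F_\gs>e^{\sqrt N})\ge c$.
\end{lem}

\begin{proof}
Proposition~\ref{prop:FP} gives $\E X_\gs\le C$. For the lower bound, take Gaussian disorder, and let primes denote quantities at $\gl':=\gl_c+N^{-1/2}$. Apply Lemma~\ref{lem:kahane}(iii) with~\eqref{eq:Gamma}, $S=sI$ and uniform weights on $\Sigma_N^{(\vn)}$. Here $Z_Y$ is the density of $(\sqrt s\phi(\tau_i)+z_i)_i$ for uniform $\tau\in\Sigma_N^{(\vn)}$. Gibbs' inequality and color symmetry give $\E(Z_Y\ln Z_Y)\ge\E\big(Z_Y\sum_i\ln L_{sI}(z_i)\big)=N\psi(s)$. Therefore
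\[
\E(\cZ'\ln\cZ')\ge N\psi(s)(1-\gl_c/\gl')-C\ge c\sqrt N .
\]
The left side is the mean of $\ln\cZ'$ under the tilted law at $\gl'$. We have $\ln\cZ'\le(\ln F_\gs')_++\ln(1+\cZ'-F_\gs')$. The tilted mean of $\cZ'-F_\gs'$ is at most $\E_\tau\big(\ind\{\gs\perp\tau\}e^{\gl'\norm{\sR(\gs,\tau)}^2/2}\big)$, which is bounded by the choice of $\eps$. Thus $\E(X_\gs')_+\ge c$.

If $\E X_\gs'=-a<0$, then $(y-a)_+\le y^2/(4a)$ gives $\E(X_\gs')_+\le\var(X_\gs')/(4a)$. Hence $\E X_\gs'\ge-C$. Gaussian integration by parts shows that $|\partial_\gl\E X_\gs|\le C\sqrt N$, so $\E X_\gs\ge-C$ as well.

For general disorder, fix $a>0$ and let $\mathbb Q$ be the product law with tilts $t_e=(\beta N^{-1/2}+aN^{-1})A_e(\gs)$. By~\eqref{eq:cN}, Lemma~\ref{lem:univ} and~\eqref{eq:slope}, under $\mathbb Q$ the variable $N^{-1/2}\ln F_\gs$ has mean at least $ca-C$ and variance at most $C$. These constants do not depend on $a$ once $N\ge a^2$. So $\mathbb Q(F_\gs>e^{\sqrt N})\ge1/2$ for a large fixed $a$.

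The logarithm of $\E^\gs(d\mathbb Q/d\pr^\gs)^2$ is a sum over edges of second differences of $t\mapsto\ln\E e^{t\tilde J}$, with steps $O(a/N)$. By~\eqref{eq:tilted} it is at most $Ca^2$. The Cauchy--Schwarz inequality now gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bal}\textup{(iii)} for $\gk\ge5$]
Since $\cZ\ge F_\gs$, Lemma~\ref{lem:mass} gives
\begin{equation}\label{eq:loss}
\E\big(\cZ\,\ind\{\cZ>e^{\sqrt N}\}\big)\ge c .
\end{equation}
Hence $\limsup_N\E\min\{\cZ,b\}\le1-c$ for every $b$. As $\E W=1$, the variable $\cZ$ cannot converge in law to $W$.
\end{proof}

We record a consequence. The Curie--Weiss--Potts entropy inequality (\cite{EW90}, \cite[Lemma A.4]{DK26}) states that, for $\gk\ge3$ and every law $p$ on $[\gk]$,
\begin{equation}\label{eq:CWP}
D(p\|u)\ge\frac{\alpha_c}2\norm{M_p}^2 .
\end{equation}
Applied to the rows of a law $q$ on $[\gk]^2$ with uniform margins, it gives
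\begin{equation}\label{eq:CWP2}
D(q\|u\otimes u)\ge\frac{\alpha_c\gk^2}2\norm{q-u\otimes u}^2 .
\end{equation}
For balanced configurations the right side is $\alpha_c\norm R^2/2$. So, for Gaussian disorder, $\gk\mid N$, $\vn=\vn^*$ and $\gl\le\alpha_c$, a sum over types shows that $\E\cZ^2$ grows at most polynomially. In view of~\eqref{eq:loss}, this forces $\gl_c>\alpha_c$. Also $\gl_0<\alpha_c$, because $(\gk-1)\ln(\gk-1)>\gk$. Thus
\begin{equation}\label{eq:order}
\gl_0<\alpha_c<\gl_c<1\qquad(\gk\ge5).
\end{equation}

\subsection{Decorrelation and the critical limit}
The disorder is now Gaussian. The next lemma is the reason why the lost fraction of the mean is deterministic.

\begin{lem}\label{lem:chaos}
For smooth $h$ with bounded derivative, $\E_\gs\E_\tau\big|\cov\big(h(X_\gs(g)),h(X_\tau(g))\big)\big|\to0$.
\end{lem}

\begin{proof}
Let $g^t:=tg+\sqrt{1-t^2}g'$, with $g'$ an independent copy of $g$. Under $\langle\cdot\rangle_t$, draw $\rho$ from $\langle\cdot\rangle_{\gs,g}$ and, independently, $\rho'$ from $\langle\cdot\rangle_{\tau,g^t}$. Put $I_N(t):=\E_\gs\E_\tau\E\langle\norm{R(\rho,\rho')}^2\rangle_t$. By~\eqref{eq:edge},
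\[
\nabla X_\gs(g)\cdot\nabla X_\tau(g^t)=\frac\gl2\Big(\big\langle\norm{R(\rho,\rho')}^2\big\rangle_t-\frac{d^2}N\Big).
\]
By the identity $\cov(f_1(g),f_2(g))=\int_0^1\E\big(\nabla f_1(g)\cdot\nabla f_2(g^t)\big)dt$, it suffices to prove $\int_0^1I_N(t)\,dt\to0$.

Let $\Upsilon(t,a):=\E_\gs\E_\tau\E\ln\langle e^{aN\norm{R(\rho,\rho')}^2}\rangle_t$. The expected logarithms of the two normalizing sums do not depend on $t$. Take two replicas $(\rho_1,\rho_1')$, $(\rho_2,\rho_2')$ from the coupled measure $\langle\cdot\rangle_{t,a}$. Gaussian integration by parts gives
\[
\partial_t\Upsilon=\frac{\gl N}2\E_\gs\E_\tau\E\big\langle\norm{R(\rho_1,\rho_1')}^2-\norm{R(\rho_1,\rho_2')}^2\big\rangle_{t,a}\le\frac\gl2\partial_a\Upsilon .
\]
Together with Jensen's inequality, this yields $aNI_N(t)\le\Upsilon(t,a)\le\Upsilon(0,a+\gl t/2)$.

At $t=0$, after averaging over $\gs,\tau,g,g'$, the configurations $\rho$ and $\rho'$ are independent. Each is uniform on $\Sigma_N^{(\vn)}$, by invariance under permutations of the sites. Jensen's inequality and Lemma~\ref{lem:types} show that $\Upsilon(0,a')\le C$ for small $a'>0$. Hence $I_N(t_0)\to0$ for some $t_0>0$.

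Finally, $I_N(t)=N^{-2}\sum_{i,j}\E\big(a_{ij}(g)a_{ij}(g^t)\big)$, where $a_{ij}(g):=\E_\gs\langle\phi(\rho_i)\T\phi(\rho_j)\rangle_{\gs,g}$. The Hermite expansion gives $I_N(t)=\sum_kc_{N,k}t^k$ with $c_{N,k}\ge0$ and $\sum_kc_{N,k}\le d^2$. Since $I_N(t_0)\to0$, each $c_{N,k}$ tends to zero. So does $\int_0^1I_N=\sum_kc_{N,k}/(k+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
\textbf{Step 1 (the constant).} Let $\theta_N:=\pr(X_\gs\le0)$. Lemma~\ref{lem:mass} gives $\theta_N\le1-c$ and $\pr(X_\gs\le C)\ge1/2$. By~\eqref{eq:slope}, $\pr\big(X_\gs(g-aN^{-1}A(\gs))\le0\big)\ge1/2$ for a large fixed $a$. This shift has bounded norm, so its Gaussian density is bounded in $L^2$. The Cauchy--Schwarz inequality gives $\theta_N\ge c$.

Conditioning on the component of $g$ orthogonal to $A(\gs)$, we also obtain from~\eqref{eq:slope} that
\begin{equation}\label{eq:anti}
\pr(|X_\gs|\le\eta)\le C\eta\qquad(\eta>0).
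\end{equation}

\step{Step 2 (truncation).} Fix $\eta>0$. Let $h$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-2\eta]$ and to $0$ on $[-\eta,\infty)$. Put
\[
h_\gs:=h(N^{-1/2}\ln F_\gs),\qquad\cZ_h:=\E_\gs\big(e_N(\gs)h_\gs\big),\qquad\theta_{N,h}:=\E h(X_\gs).
\]
By~\eqref{eq:anti}, $|\theta_{N,h}-\theta_N|\le C\eta$. With probability at least $1-e^{-\eta\sqrt N}$ we have $\cZ\le e^{\eta\sqrt N}$. Since $F_\gs\le\cZ$, on this event
\begin{equation}\label{eq:Zh}
0\le\cZ-\cZ_h\le\E_\gs\big(e_N(\gs)\ind\{|N^{-1/2}\ln F_\gs|\le2\eta\}\big).
\end{equation}
The right side has mean at most $C\eta$, again by~\eqref{eq:anti}.

\step{Step 3 (second moment).} The pairs with $\gs\not\perp\tau$ contribute at most $e^{-\eta\sqrt N}$ to $\E\cZ_h^2$. For the other pairs, tilting by $e_N(\gs)e_N(\tau)$ shifts $g$ by $\beta N^{-1/2}(A(\gs)+A(\tau))$. By~\eqref{eq:edge}, the shift along $A(\tau)$ lowers each energy by at most $\gl d^2/2$. As $h$ is nonincreasing and Lipschitz, after the tilt we have $h_\gs\le h(X_\gs(g))+o(1)$. The same holds for $\tau$. Hence
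\[
\E\big(e_N(\gs)e_N(\tau)h_\gs h_\tau\big)\le\E\big(e_N(\gs)e_N(\tau)\big)\Big(\theta_{N,h}^2+\cov\big(h(X_\gs),h(X_\tau)\big)+o(1)\Big).
\]
The covariance is bounded. Lemma~\ref{lem:chaos} and the uniform integrability in Lemma~\ref{lem:near} give $\E\cZ_h^2\le\theta_{N,h}^2e^v+o(1)$.

\step{Step 4 (conclusion).} Lemma~\ref{lem:chaos} also shows that $\E_\gs h(X_\gs)-\theta_{N,h}\to0$ in $L^2$. By Lemma~\ref{lem:loops},
\begin{align*}
\E\big(\cZ_hf_{\ell,b}(G_{N,\ell})\big)
&=\E\Big(\E_\gs h(X_\gs(g))\,f_{\ell,b}\big(G_{N,\ell}(g)+v_\ell\big)\Big)+o(1)\\
&=\theta_{N,h}\,\E f_{\ell,b}(G_\ell+v_\ell)+o(1).
\end{align*}
Therefore $\E\big(\cZ_h-\theta_{N,h}f_{\ell,b}(G_{N,\ell})\big)^2\le\theta_{N,h}^2\delta_{\ell,b}+o(1)$, with $\delta_{\ell,b}$ from~\eqref{eq:L2}. Combine this with~\eqref{eq:Zh}, and let $N\to\infty$, $\eta\to0$, $b\to\infty$ and $\ell\to\infty$ in turn. Since $\theta_N\ge c$, we get $\cZ/\theta_N\Longrightarrow W$. The theorem follows from~\eqref{eq:TZ}.
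\end{proof}

\section{Unbalanced profiles and the unconstrained threshold}\label{sec:full}

\subsection{Reduction to a quenched condition}
For Gaussian disorder and a law $p$ on $[\gk]$, define
\[
\Delta(\beta,p):=\limsup_{N\to\infty,\ \vn/N\to p}\frac1N\E\ln Z_N^{(\vn)}-\ln\gk-\frac{\gl d}4 .
\]
There are polynomially many profiles, and each $\ln Z_N^{(\vn)}$ is a $C\sqrt N$-Lipschitz function of $g$. Gaussian concentration and compactness show that every nonempty closed set $\mathcal C$ of laws contains some $p$ with
\begin{equation}\label{eq:closed}
\limsup_N\frac1N\E\ln\sum_{\vn/N\in\mathcal C}Z_N^{(\vn)}\le\ln\gk+\frac{\gl d}4+\Delta(\beta,p).
\end{equation}
In particular $\Delta(\beta)=\max_p\Delta(\beta,p)$. By Stirling's formula and~\eqref{eq:edge}, uniformly in $p=\vn/N$,
\begin{equation}\label{eq:profile}
\frac1N\E\ln Z_N^{(\vn)}=\ln\gk+\frac{\gl d}4+\frac\alpha2\norm{M_p}^2-D(p\|u)+\frac1N\E\ln\cZ_N^{(\vn)}+o(1).
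\end{equation}
The following condition replaces the two annealed conditions of~\cite{DK26}:
\begin{equation}\label{eq:P}
\beta<\beta_c,\qquad\alpha<1,\qquad\Delta(\beta,p)<0\ \text{ for all }p\ne u .
\end{equation}

\begin{prop}[Profile comparison]\label{prop:compare}
Assume~\eqref{eq:P}, and let the disorder be general. There are deterministic $w_{\vn}\ge0$ such that, for bounded continuous $h$ and $\zeta\sim\N(0,I/(1-\alpha))$,
\begin{gather}
\sum_{\vn}w_{\vn}h(m_{\vn})\to(1-\alpha)^{-d/2}\,\E h(\zeta),\label{eq:weights}\\
\sum_{\vn}\Big|\gk^{-N}e^{-c_N(\vn^*)}Z_N^{(\vn)}-w_{\vn}\cZ_N^{(\vn^*)}\Big|\to0\quad\text{in probability}.\label{eq:compare}
\end{gather}
Consequently $T_N\Longrightarrow\N(\fm+d\varphi(\alpha),v)$.
\end{prop}

\begin{proof}
Take $\delta$ from Lemma~\ref{lem:types} with $k=1$ and some $s\in(\alpha,1)$. Set
\[
w_{\vn}:=P_{\vn}\,e^{c_N(\vn)-c_N(\vn^*)}\,\ind\{\norm{m_{\vn}}^2\le\delta N\}.
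\]
By~\eqref{eq:cN}, the exponent is $(\alpha+o(1))\norm{m_{\vn}}^2/2+o(1)$. By Lemma~\ref{lem:types}, the ratios $w_{\vn}/P_{\vn}$ are uniformly integrable under $(P_{\vn})$. The central limit theorem for $m$ then gives~\eqref{eq:weights}.

The terms of~\eqref{eq:compare} with $\norm{m_{\vn}}^2\le\delta N$ equal $w_{\vn}|\cZ_N^{(\vn)}-\cZ_N^{(\vn^*)}|$. By~\eqref{eq:common}, their sum has mean at most $o(1)+2\sum_{\norm{m_{\vn}}>L}w_{\vn}$. This is small for large $L$, by~\eqref{eq:weights}. The remaining terms sum to at most $e^{-cN}$ with probability $1-o(1)$, by~\eqref{eq:closed},~\eqref{eq:P} and Lemma~\ref{lem:univ}. This proves~\eqref{eq:compare}.

Since $\cZ_N^{(\vn^*)}\Longrightarrow W>0$, it follows that
\[
T_N=c_N(\vn^*)-a_N-\frac d2\ln(1-\alpha)+\ln\cZ_N^{(\vn^*)}+o_\pr(1).
\]
By~\eqref{eq:cN}, the deterministic part converges to $c_4+d\varphi(\alpha)$.
\end{proof}

It remains to verify~\eqref{eq:P} for $\beta<\beta_*$. This concerns Gaussian disorder only.

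\subsection{At most four colors}

\begin{lem}[A rank-one bound]\label{lem:rankone}
Let $\gk\ge2$, let $p$ be a law on $[\gk]$, and let $\nu\in\dR^d$ be a unit vector. Let $\mu$ and $V$ be the mean and variance of $\nu\T\phi$ under $p$. For every $s\ge0$,
\begin{equation}\label{eq:rankone}
\Delta(\beta,p)\le\frac\alpha2\norm{M_p}^2-D(p\|u)+\frac{s^2}{4\gl}-\frac{s\mu^2}2-\frac12\int_0^s\frac{tV^2}{1+2tV}\,dt .
\end{equation}
In particular,
\begin{equation}\label{eq:quartic}
\Delta(\beta,p)\le\frac\alpha2\norm{M_p}^2-\frac\gl4\norm{M_p}^4-D(p\|u).
\end{equation}
\end{lem}

\begin{proof}
The right side of~\eqref{eq:rankone} is continuous in $p$, so it suffices to bound~\eqref{eq:profile} with $p=\vn/N$. Let $\Theta(t):=N^{-1}\E\ln\E_\tau^{(\vn)}\cE(Y_{t\nu\nu\T}(\tau))$. Lemma~\ref{lem:kahane}(i) and~\eqref{eq:Gamma} give
\[
N^{-1}\E\ln\cZ_N^{(\vn)}\le\frac{s^2}{4\gl}+\Theta(s)+O(N^{-1}).
\]
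Put $y_i:=\nu\T\phi(\tau_i)-\mu$. On $\Sigma_N^{(\vn)}$ we have $\sum_iy_i=0$ and $\sum_iy_i^2=NV$. Let $r:=N^{-1}\sum_i\E\langle y_i\rangle_t^2$, where $\langle\cdot\rangle_t$ is the Gibbs average associated with $\Theta(t)$. Integration by parts gives
\[
\Theta'(t)=-\tfrac12(\mu^2+r),\qquad\frac1N\sum_i\E\big(\nu\T z_i\,\langle y_i\rangle_t\big)=\sqrt t\,(V-r).
\]
By the Cauchy--Schwarz inequality $t(V-r)^2\le r$, whence $r\ge tV^2/(1+2tV)$. This proves~\eqref{eq:rankone}. For~\eqref{eq:quartic}, take $\nu$ parallel to $M_p$ and $s=\gl\norm{M_p}^2$, and drop the integral.
\end{proof}

\begin{prop}\label{prop:four}
If $\gk\le4$, then~\eqref{eq:P} holds for all $\beta<1$.
\end{prop}

\begin{proof}
We have $\alpha<1$, and $\beta_c=1$ by Lemma~\ref{lem:scalar}. Let $p\ne u$. Pinsker's inequality gives $D(p\|u)\ge\frac12\norm{p-u}_1^2\ge\norm{M_p}^2/\gk$. So~\eqref{eq:quartic} settles the case $\gk\alpha<2$. This leaves $\gk=4$ and $\alpha=\gl\in[\frac12,1)$. Order the colors so that $p_1\ge p_2\ge p_3\ge p_4$. If $p_1>3/4$, then $D(p\|u)\ge\frac12\ln3>\frac14$, and~\eqref{eq:quartic} is negative.

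Suppose that $p_1\le3/4$. Put $y_x:=4p_x-1$ and $\nu:=\phi(1)/\sqrt3$. Then $\mu=y_1/\sqrt3>0$ and $V=\frac{16}3p_1(1-p_1)\ge1$. Since $\sum_xy_x=0$,
\[
\sum_xy_x^3=3(y_1+y_2)(y_1+y_3)(y_1+y_4)\le\tfrac89y_1^3 .
\]
Indeed, the first two factors are nonnegative, and the three factors add up to $2y_1$. The inequality $(1+y)\ln(1+y)\ge y+y^2/2-y^3/6$ now gives
\[
D(p\|u)\ge\frac12\norm{M_p}^2-\frac1{24}\sum_xy_x^3\ge\frac12\norm{M_p}^2-\frac{\mu^3}{\sqrt{27}} .
\]
As $V\ge1$, the integrand in~\eqref{eq:rankone} is at least $t/(1+2t)\ge t-2t^2$. Taking $s=\mu/\sqrt2$ and using $\norm{M_p}\ge\mu$, we obtain
\begin{align*}
\Delta(\beta,p)&\le(1-\gl)\Big(\frac1{8\gl}-\frac12\Big)\mu^2+\Big(\frac1{\sqrt{27}}-\frac1{2\sqrt2}+\frac1{6\sqrt2}\Big)\mu^3\\
&\le\Big(\frac1{\sqrt{27}}-\frac1{\sqrt{18}}\Big)\mu^3<0 .\qedhere
\end{align*}
\end{proof}

\subsection{Five or more colors}

\begin{prop}[Monotonicity]\label{prop:mono}
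Let $\gk\ge5$. The function $\beta^2\Delta(\beta)$ is nonnegative and nondecreasing on $[0,\beta_0]$. Condition~\eqref{eq:P} holds for all $0<\beta<\beta_*$.
\end{prop}

\begin{proof}
\textbf{Step 1 (adding a spin).} For $j\le N$, $k\in[0,\infty)^\gk$ and $h\in\dR^d$, consider on $\Sigma_j$ the Hamiltonian
\[
\mathcal H_{j,k}(\gs):=\frac1{\sqrt N}\sum_{i<i'\le j}g_{ii'}A_{ii'}(\gs)+\sum_{i\le j}\phi(\gs_i)\T\Big(h+\sum_x\sqrt{\frac{k_x}N}\,g_{ix}'\,\phi(x)\Big),
\]
where the $g'_{ix}$ are further independent standard Gaussians. The parameter $k_x$ acts as a number of extra spins pinned to the color $x$. Let $\Phi_j(k,h):=\E\ln\big(\gk^{-j}\sum_\gs e^{\mathcal H_{j,k}(\gs)}\big)$, and let $\pi_j$ be the Gibbs marginal of the last spin.

Fix $\gs_{j+1}=x$ in $\mathcal H_{j+1,k}$. The terms that involve the first $j$ spins then have the law of $\mathcal H_{j,k+e_x}$, and the remaining term has mean $\phi(x)\T h$. Therefore
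\[
\E\ln\big(\gk\pi_{j+1}(x)\big)=\Phi_j(k+e_x,h)+\phi(x)\T h-\Phi_{j+1}(k,h).
\]
Averaging over $x$ gives the exact identity
\begin{equation}\label{eq:cavity}
\Phi_{j+1}(k,h)=\E_x\Phi_j(k+e_x,h)+\E D(u\|\pi_{j+1}).
\end{equation}
By integration by parts and symmetry of the sites, $\partial_{k_x}\Phi_j$ equals $j/(2N)$ times the expected variance of $y\mapsto\phi(x)\T\phi(y)$ under $\pi_j$. Hence
\begin{equation}\label{eq:dk}
0\le\partial_{k_x}\Phi_j\le C,\qquad\E_x\partial_{k_x}\Phi_j=\frac j{2N}\big(d-\E\norm{M_{\pi_j}}^2\big).
\end{equation}

\step{Step 2 (averaging over the pinned spins).} Let $\Av$ be the uniform average over $k\in[0,\sqrt N]^\gk$, and define
\[
U_j(h):=\Av\Phi_j(k,h)-\frac{dj(j-1)}{4N},\qquad r_j(h):=\Av\E\norm{M_{\pi_j}}^2\in[0,d].
\]
Translating the box by at most one changes the average of a bounded function by $O(N^{-1/2})$. So $\Av\big(\Phi_j(k+e_x,h)-\Phi_j(k,h)\big)=\Av\partial_{k_x}\Phi_j+O(N^{-1/2})$. Lemma~\ref{lem:reverse} states that $D(u\|\pi)\ge\frac{\gl_0}2\norm{M_\pi}^2$. Combining these facts with~\eqref{eq:cavity} and~\eqref{eq:dk}, we get
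\[
U_{j+1}(h)-U_j(h)\ge\frac{\gl_0}2r_{j+1}(h)-\frac j{2N}r_j(h)-\frac C{\sqrt N}.
\]
Summation gives, for $1\le j_1\le j_2\le\gl_0N$,
\begin{equation}\label{eq:mono}
U_{j_2}(h)-U_{j_1}(h)\ge\frac12\sum_{j=j_1}^{j_2-1}\Big(\gl_0-\frac jN\Big)r_j(h)-C\sqrt N .
\end{equation}
Every summand is nonnegative.

By~\eqref{eq:dk}, $\Av\Phi_j(k,h)=\Phi_j(0,h)+O(\sqrt N)$. For $k=0$, $\mathcal H_{j,k}$ is the Potts spin glass on $j$ sites at inverse temperature $\sqrt{j/N}$, in the field $h$. Expected free energies per site are Lipschitz in $\beta^2$, uniformly in the size. So $U_j(0)/N\to\beta^2\Delta(\beta)$ when $j/N\to\beta^2$. Since $U_1(0)=O(\sqrt N)$,~\eqref{eq:mono} proves the first assertion. In particular $\Delta=0$ on $[0,\beta_*)$.

\step{Step 3 (no unbalanced maximizer).} Let $0<\beta<\beta'<\beta_*$. The first two conditions in~\eqref{eq:P} follow from $\beta<\beta_0$ and~\eqref{eq:order}. Put $j_1:=\lfloor\beta^2N\rfloor$ and $j_2:=\lfloor\beta'^2N\rfloor$. As $\Delta(\beta')=0$,~\eqref{eq:mono} shows that $U_j(0)=o(N)$ uniformly in $j\le j_2$.

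Suppose that $\Delta(\beta,p)\ge0$ for some $p\ne u$, and take $h=tM_p$ with $t>0$. The size $j_1$ takes every large integer value as $N$ varies. Restricting the partition function to profiles that approach $p$, we find a subsequence along which
\[
U_{j_1}(h)\ge\big(\beta^2t\norm{M_p}^2-o(1)\big)N .
\]
By~\eqref{eq:mono}, the same bound holds for $U_j(h)$, uniformly in $j_1\le j\le j_2$. The function $U_j$ is convex, with gradient $j\Av\E M_{\pi_j}$. Hence
\[
U_j(h)-U_j(0)\le h\T\nabla U_j(h)\le Nt\norm{M_p}\sqrt{r_j(h)} .
\]
It follows that $r_j(h)\ge\beta^4\norm{M_p}^2-o(1)$ for $j_1\le j\le j_2$. Inserting this in~\eqref{eq:mono} gives $U_{j_2}(h)\ge(c-o(1))N$, with $c>0$ independent of $t$. On the other hand, $U_{j_2}(h)\le U_{j_2}(0)+Nt\sqrt d\,\norm{M_p}$. For small $t$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Propositions~\ref{prop:four} and~\ref{prop:mono} verify~\eqref{eq:P} for $\beta<\beta_*$, so Proposition~\ref{prop:compare} gives the limit theorem. By Lemma~\ref{lem:univ}, $T_N/N\to\Delta(\beta)$ in probability for every $\beta$.

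If $\gk\le4$, the limit theorem holds for all $\beta<1$. Thus $\Delta=0$ on $[0,1)$ and $\beta_*=\beta_0=1$, so the second assertion is empty. If $\gk\ge5$, Proposition~\ref{prop:mono} and the definition of $\beta_*$ give $\Delta>0$ on $(\beta_*,\beta_0]$.
\end{proof}

\begin{prop}[Color symmetry breaking]\label{prop:break}
If $\gk\ge5$, then $\Delta(\beta_0)>0$, and hence $\beta_*<\beta_0$.
\end{prop}

\begin{proof}
By~\eqref{eq:order} we can fix $\eta>0$ and $a$ with $\gl_0+2\eta<a<\alpha_c$. We claim that, for $p$ in a neighborhood of $u$, every law $q$ with both margins $p$ satisfies
\[
D(q\|p\otimes p)\ge\frac{a\gk^2}2\norm{q-p\otimes p}^2 .
\]
Otherwise there are counterexamples with $p\to u$ and $q\to q_\infty$. If $q_\infty\ne u\otimes u$, this contradicts~\eqref{eq:CWP2}. If $q_\infty=u\otimes u$, it contradicts Taylor's formula, since $a<1$.

Let $\vn/N\to p$, with $p$ in the interior of this neighborhood. Two configurations in $\Sigma_N^{(\vn)}$ of joint type $q$ have overlap $R=M_pM_p\T+\gk(q-p\otimes p)+o(1)$. So $(\gl_0+2\eta)\norm R^2\le a\gk^2\norm{q-p\otimes p}^2+C\norm{M_p}^4+o(1)$. Here and below $C$ does not depend on $p$. The type $q$ has probability at most $e^{-ND(q\|p\otimes p)+o(N)}$. Therefore
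\[
\frac1N\ln\E_\gs^{(\vn)}\E_\tau^{(\vn)}e^{(\gl_0/2+\eta)N\norm{R(\gs,\tau)}^2}\le C\norm{M_p}^4+o(1).
\]
Let $f(\gl):=-N^{-1}\E\ln\cZ_N^{(\vn)}$, so that $f(0)=0$. For $\gl\le\gl_0$, integration by parts and two applications of Jensen's inequality give
\[
4\eta f'(\gl)\le\eta\,\E\langle\norm R^2\rangle_{\vn,\vn}\le\frac1N\E\ln\big\langle e^{\eta N\norm R^2}\big\rangle_{\vn,\vn}\le2f(\gl)+C\norm{M_p}^4+o(1).
\]
By Gronwall's lemma, $f(\gl_0)\le C\norm{M_p}^4+o(1)$. At $\beta_0$ we have $\alpha=1$. With $p=u+t(e_1-u)$,~\eqref{eq:profile} yields
\[
\Delta(\beta_0)\ge\frac12\norm{M_p}^2-D(p\|u)-C\norm{M_p}^4=\frac{d(\gk-2)}6t^3+O(t^4).
\]
This is positive for small $t>0$. Since $\Delta$ is continuous, $\beta_*<\beta_0$.
\end{proof}

\section{The joint limit of magnetizations and overlaps}\label{sec:joint}

The third moments of $\cZ_N^{(\vn)}$ may diverge. We use the restricted moments instead, and deduce their uniform integrability from Theorem~\ref{thm:bal}.

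\begin{proof}[Proof of Theorem~\ref{thm:joint}]
(i) We may assume that $\E f(K)=0$ and $|f|\le1$. With $F_\gs$ as in~\eqref{eq:F},
\begin{equation}\label{eq:farpairs}
\E_\gs^{(\vn)}\big(e_N(\gs)F_\gs\big)\le e^{-cN}\cZ_N^{(\vn)}+\cZ_N^{(\vn')}\,\E_\gs^{(\vn)}\big(e_N(\gs)\ind\{F_\gs>e^{-cN}\}\big)\to0
\end{equation}
in probability, by~\eqref{eq:far}. This holds for any two near-balanced profiles.

Form $\cN_3$ with the profiles $\vn,\vn',\vn'$. By~\eqref{eq:farpairs}, $\cZ_N^{(\vn)}(\cZ_N^{(\vn')})^2-\cN_3(1)\to0$ in probability. So $\cN_3(1)\Longrightarrow W^3$, by~\eqref{eq:common}. Lemma~\ref{lem:near} gives $\E\cN_3(1)\to\E W^3$. As $\cN_3(1)\ge0$, this sequence is uniformly integrable.

Let $\tilde f:=f(\sR_{12})f(\sR_{13})$ and
\[
V_N:=\E_\gs^{(\vn)}\Big(e_N(\gs)\Big[\E_\tau^{(\vn')}e_N(\tau)f(\sR(\gs,\tau))\Big]^2\Big)\ge0 .
\]
By~\eqref{eq:farpairs}, $V_N-\cN_3(\tilde f)\to0$ in probability. So the negative part of $\cN_3(\tilde f)$ vanishes in probability. It also vanishes in $L^1$, because $|\cN_3(\tilde f)|\le\cN_3(1)$. Lemma~\ref{lem:near} gives $\E\cN_3(\tilde f)\to e^{3v}(\E f(K))^2=0$. Hence $\cN_3(\tilde f)\to0$ in $L^1$, and $V_N\to0$ in probability. By the Cauchy--Schwarz inequality,
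\[
\langle f(\sR)\rangle_{\vn,\vn'}^2\le\frac{V_N}{\cZ_N^{(\vn)}(\cZ_N^{(\vn')})^2}\to0\quad\text{in probability}.
\]

(ii) Part (i) holds along all near-balanced sequences, and its terms are bounded. So it holds in $L^1$, uniformly over $\norm{m_{\vn}},\norm{m_{\vn'}}\le L$. Put $\hat w_{\vn}:=w_{\vn}/\sum_{\vn'}w_{\vn'}$. By~\eqref{eq:compare}, the total variation distance between $\hat w$ and the Gibbs law of the profile vanishes in probability. For bounded continuous $h_1,h_2,f$ we therefore have
\[
\big\langle h_1(m(\gs^1))h_2(m(\gs^2))f(\sR)\big\rangle
=\sum_{\vn,\vn'}\hat w_{\vn}\hat w_{\vn'}h_1(m_{\vn})h_2(m_{\vn'})\langle f(\sR)\rangle_{\vn,\vn'}+o_\pr(1).
\]
By~\eqref{eq:weights}, the law of $m_{\vn}$ under $\hat w$ converges to that of $\zeta$, and in particular it is tight. So the right side tends to $\E h_1(\zeta)\,\E h_2(\zeta')\,\E f(K)$ in probability. Tightness and the Stone--Weierstrass theorem extend this from products to all $F$.
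\end{proof}

\appendix
\section{Single-site inequalities and the thresholds}\label{sec:app}

\subsection{The Gaussian channel}
Recall $L_S$ and $\Psi$ from~\eqref{eq:Psi}. For a uniform color $x$, let
\[
\hat\phi_S:=\E\big(\phi(x)\,\big|\,S^{1/2}\phi(x)+z\big),\qquad Q(S):=\E\big(\hat\phi_S\hat\phi_S\T\big).
\]
If $S$ is diagonal in an orthonormal basis, with entries $s_j$, then $\partial_{s_j}\Psi=\frac12Q(S)_{jj}$. This is the I-MMSE relation~\cite{GSV05}, applied conditionally on the other coordinates. The matrix $Q(sI)$ is invariant under permutations of the colors, so $Q(sI)=\omega(s)I$ for a scalar $\omega(s)$. Thus $\psi(s)=\frac d2\int_0^s\omega$.

\begin{lem}[Scalar matrices are extremal]\label{lem:matrix}
If $S$ is positive semidefinite with eigenvalues $s_1,\dots,s_d$, then
$\Psi(S)\le\frac1d\sum_j\psi(s_j)\le\norm S^2/(4\gl_c)$.
\end{lem}

\begin{proof}
In an eigenbasis of $S$, let $S_t$ be diagonal with entries $\min\{s_j,t\}$. The observation for $S_t$ can be produced from the observation for $tI$, by multiplying by $(S_t/t)^{1/2}$ and adding independent Gaussian noise. Jensen's inequality gives $Q(S_t)_{jj}\le Q(tI)_{jj}=\omega(t)$. Hence
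\[
\Psi(S)=\frac12\int_0^\infty\sum_{j:\,s_j>t}Q(S_t)_{jj}\,dt\le\frac12\sum_j\int_0^{s_j}\omega(t)\,dt=\frac1d\sum_j\psi(s_j).
\]
The second inequality is the definition of $\gl_c$.
\end{proof}

\begin{lem}\label{lem:scalar}
If $\gk\le4$, then $\gl_c=1$. If $\gk\ge5$, then $0<\gl_c<1$ and the infimum in~\eqref{eq:betac} is attained.
\end{lem}

\begin{proof}
\textbf{Step 1 (small $s$).} Write $L:=L_{sI}(z)$. As $s\to0$, we have $L-1=\frac s2(\norm z^2-d)+O(s^{3/2})$ in every $L^r$. So $\E(L-1)^3=ds^3+o(s^3)$ and $\E(L-1)^4=O(s^4)$. Moreover,
\[
\E L^2=\E_x\E_ye^{s\phi(x)\T\phi(y)}=1+\frac{ds^2}2+\frac{d(\gk-2)s^3}6+O(s^4).
\]
The expansion $(1+y)\ln(1+y)=y+y^2/2-y^3/6+O(y^4)$ is uniform in $y\ge-1$. Therefore
\[
\psi(s)=\frac{ds^2}4+\frac{d(\gk-4)}{12}s^3+o(s^3).
\]
Thus $ds^2/(4\psi(s))\to1$ as $s\to0$. This ratio tends to infinity as $s\to\infty$, because $\omega\le1$. Hence $0<\gl_c\le1$. For $\gk\ge5$ the ratio is below one for small $s$, so the infimum is less than one and is attained.

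\step{Step 2 ($\gk\le4$).} It suffices to prove $\omega(s)\le s$. Let $\ell_x:=e^{\sqrt s\,z\T\phi(x)-sd/2}$. The posterior law of the color is $\pi_x=\ell_x/(\gk L)$, and $\norm{M_\pi}^2=d-\gk\sum_{x\ne y}\pi_x\pi_y$. Averaging with the density $L$ and applying the Cauchy--Schwarz inequality, we get
\[
1-\omega(s)=\E\frac{\ell_1\ell_2}L\ge\frac{\big(\E\,\ell_1\ell_2e^{-s\norm z^2/2}\big)^2}{\E\,\ell_1\ell_2Le^{-s\norm z^2}} .
\]
Put $a_x:=\phi(x)\T(\phi(1)+\phi(2))=\gk\ind\{x\le2\}-2$. Then $\norm{\phi(1)+\phi(2)}^2=2(\gk-2)$ and $\norm{\phi(1)+\phi(2)+\phi(x)}^2=3\gk-5+2a_x$. The formula $\E e^{y\T z-b\norm z^2/2}=(1+b)^{-d/2}e^{\norm y^2/(2+2b)}$ evaluates both integrals and gives
\[
-\ln(1-\omega(s))\le\frac d2\ln\frac{(1+s)^2}{1+2s}+\frac{sd}2-\frac{2(\gk-2)s}{1+s}+\frac{(3\gk-5)s}{2(1+2s)}+\ln\E_xe^{sa_x/(1+2s)} .
\]
The first logarithm is at most $s^2/(1+2s)$. The variable $a_x$ is centered with variance $2(\gk-2)$, and its larger value has probability $2/\gk\ge1/2$. A positive tilt can therefore only lower its variance, so $\ln\E_xe^{ta_x}\le(\gk-2)t^2$ for $t\ge0$. Collecting terms,
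\[
-\ln(1-\omega(s))\le s+s^2\Big(\frac{\gk-3}{2(1+2s)}+\frac{2(\gk-2)s^2}{(1+s)(1+2s)^2}\Big).
\]
Since $\gk\le4$ and $4s\le(1+s)(1+2s)$, the bracket is at most $\frac1{2(1+2s)}+\frac s{1+2s}=\frac12$. Hence $\omega(s)\le1-e^{-s-s^2/2}\le s$.
\end{proof}

\subsection{A reversed entropy inequality}

\begin{lem}\label{lem:reverse}
For $\gk\ge5$ and every law $\pi$ on $[\gk]$, we have $D(u\|\pi)\ge\norm{M_\pi}^2/(\gk-2)$.
\end{lem}

\begin{proof}
Let $f(y):=-\ln y-(y-1)^2/(d-1)$. With $y_x=\gk\pi_x$, we must show that $\sum_xf(y_x)\ge0$ when $y_x>0$ and $\sum_xy_x=\gk$. A minimizer exists, and $f'$ takes the same value at all its coordinates. The function $f$ is strictly convex up to a point $y_0$ and strictly concave after it. By minimality, at most one coordinate exceeds $y_0$. The coordinates not exceeding $y_0$ are all equal. So the minimizer is a permutation of $(1+dw,1-w,\dots,1-w)$ with $0\le w<1$, and its value is
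\[
h_d(w):=f(1+dw)+d\,f(1-w)=\frac{d(d+1)}{d-1}\int_0^wt\Big(\frac{d-1}{(1+td)(1-t)}-2\Big)\,\mathrm{d}t .
\]
The integrand increases with $d$, so it suffices to treat $d=4$. In that case it has the sign of $(1-2t)(1-4t)$. The minimum of $h_4$ is therefore attained at $0$ or at $1/2$. Finally $h_4(0)=0$, and $h_4(1/2)=\ln\frac{16}3-\frac53>0$ because $e^5<149<(16/3)^3$.
\end{proof}

\subsection{Comparison of the thresholds}

\begin{proof}[Proof of Proposition~\ref{prop:thresholds}]
Part (i) follows from Lemma~\ref{lem:scalar} and the proof of Theorem~\ref{thm:full}.

For (ii), by~\eqref{eq:order} and Proposition~\ref{prop:break} only $\beta_*>\beta_{\max}$ remains. The function
\[
p\longmapsto\frac{2D(p\|u)}{\norm{M_p}^2}+\frac{\beta_{\max}^2}2\norm{M_p}^2
\]
is continuous for $p\ne u$, exceeds $\alpha_c$ by~\eqref{eq:CWP}, and tends to $1$ as $p\to u$. So its infimum exceeds $\alpha_c$. Since $\alpha=\alpha_c$ at $\beta_{\max}$,~\eqref{eq:quartic} gives $\Delta(\beta)\le0$ for $\beta$ slightly above $\beta_{\max}$. By Proposition~\ref{prop:mono}, $\Delta(\beta)=0$ there.

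We turn to (iii). In the rest of the proof, $o(1)$ refers to $\gk\to\infty$.

\step{Step 1 (the balanced threshold).} Keeping only the term $x=1$ in~\eqref{eq:betac} gives $\psi(s)\ge sd/2-\ln\gk$. The choice $s=4\ln\gk/d$ shows that $\gl_c\le4\ln\gk/d$.

For the lower bound put $r:=\gk s$. If $r\le\frac12\ln\gk$, then $\psi(s)\le\E L_{sI}^2-1\le\frac12ds^2e^{r}$, so $ds^2/(4\psi(s))\ge1/(2\sqrt\gk)$. Now let $r>\frac12\ln\gk$. With independent standard normal variables $\xi_x$, we have $\psi(s)=\E\ln\E_xe^{r\ind\{x=1\}+\sqrt r\xi_x-r/2}-s/2$. Jensen's inequality in $\xi_2,\dots,\xi_\gk$ gives
\[
\psi(s)\le\E\ln\big(1+\gk^{-1}e^{r/2+\sqrt r\xi_1}\big)\le\Big(\frac r2-\ln\gk\Big)_++\sqrt r+\ln2\le(1+o(1))\frac{r^2}{16\ln\gk},
\]
uniformly in such $r$. Hence $\gl_c\ge(4-o(1))\ln\gk/\gk$.

\step{Step 2 (the unconstrained threshold).} In our normalization, the lower bound of Mourrat~\cite[Theorem 2]{Mou24} reads
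$\Delta(\beta)+\ln\gk+\gl d/4\ge\sqrt2\,\gk\beta/(3\sqrt\pi)$.
Since $4\sqrt2>3\sqrt\pi$, it gives $\Delta(4\ln\gk/\gk)>0$ for large $\gk$. By Proposition~\ref{prop:mono}, $\beta_*\le4\ln\gk/\gk$.

Now let $\beta=\ln\gk/(4\gk)$. It suffices to show that $\Delta(\beta,p)\le0$ for every $p$. Let $P$ be the total mass of the colors with $p_x>\gk^{-1/2}$.

Suppose first that $P<5/\ln\gk$. Then $y_x:=\gk p_x-1\le5\gk/\ln\gk$ for all $x$. The function $y^{-2}\big((1+y)\ln(1+y)-y\big)$ is decreasing, so
\[
D(p\|u)\ge(1-o(1))\frac{(\ln\gk)^2}{5\gk}\norm{M_p}^2\ge\frac\alpha2\norm{M_p}^2 ,
\]
and~\eqref{eq:quartic} applies.

Suppose next that $P\ge5/\ln\gk$. Up to a centered term that does not depend on $\gs$, the Hamiltonian is $\beta\gk N^{-1/2}\sum_{i<j}g_{ij}\ind\{\gs_i=\gs_j\}$. The symmetric matrix $(g_{ij})$ has expected operator norm asymptotic to $2\sqrt N$. So each color with $p_x>1/\ln\gk$ contributes at most $\beta\gk p_x$ to the limiting free energy. By Jensen's inequality, the other colors contribute at most $\frac14\beta^2\gk^2\sum_{x:\,p_x\le1/\ln\gk}p_x^2$. The total is at most $\frac14P\ln\gk+o(1)$. Since $D(p\|u)\ge\frac12P\ln\gk-1$, we conclude that
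$\Delta(\beta,p)\le1+o(1)-\frac14P\ln\gk<0$.
\end{proof}

\end{document}
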